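# Uniqueness of bounded solutions of the Vlasov–Poisson–Boltzmann system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the hard-sphere Vlasov–Poisson–Boltzmann system has at most one solution bounded by a Gaussian in velocity, both in a convex domain with diffuse reflection and on the torus. No derivative, continuity, compatibility or smallness is assumed. In convex domains the system is therefore well posed in weighted $L^\infty$: locally for large data, and globally, with exponential decay, near the Maxwellian. The proof is an $H^1\cap L^\infty$ estimate for an adjoint problem with rough coefficients. It rests on two endpoint gains of half a derivative, one from velocity averaging and one from integration along trajectories.

## 1. Introduction

The distribution $F(t,x,v)$ of a dilute charged gas in a container $\Omega\subset\mathbb R^3$ obeys
$$\partial_tF+v\cdot\nabla_xF+E\cdot\nabla_vF=Q(F,F):=Q^+(F,F)-\nu(F)F.\tag{1.1}$$
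For hard spheres,
$$Q^+(F,G)=\iint|(v-u)\cdot\omega|F(u')G(v')\,d\omega\,du,\qquad \nu(F)=\iint|(v-u)\cdot\omega|F(u)\,d\omega\,du,$$
where $v'=v+[(u-v)\cdot\omega]\omega$ and $u'=u+v-v'$. The field is generated by the density $\rho=\int F\,dv$, whose spatial mean we denote by $\bar\rho$:
$$E=-\nabla\phi,\qquad-\Delta\phi=\rho-\bar\rho\ \text{ in }\Omega,\qquad\partial_n\phi=0\ \text{ on }\partial\Omega.\tag{1.2}$$
Let $n$ be the outer normal, $\gamma_\pm=\{(x,v)\in\partial\Omega\times\mathbb R^3:\pm n\cdot v>0\}$, $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $c_\mu=\sqrt{2\pi}$. The wall reflects diffusely:
$$F(t,x,v)=c_\mu\mu(v)\int_{n\cdot u>0}F(t,x,u)\,(n\cdot u)\,du\quad\text{on }\gamma_-.\tag{1.3}$$
Equations (1.1)–(1.3) form the Vlasov–Poisson–Boltzmann system (VPB).

On the torus, Guo [12] constructed smooth global solutions near $\mu$. In bounded domains, Mischler [20] obtained renormalized solutions, without uniqueness. Walls destroy smoothness. For a neutral gas this is overcome by Guo's $L^2$–$L^\infty$ theory [13] (see also [10]), which uses no derivatives.

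That theory has had no counterpart for VPB. Cao, Kim and Lee [6] built the first unique global solutions in convex domains. Their data satisfy a compatibility condition and are small both in $L^\infty$ and in a weighted $W^{1,p}$ norm. Derivatives enter twice. They make $E$ Lipschitz, and they control the term $(E_1-E_2)\cdot\nabla_vF_2$ in the equation for a difference of solutions. Later work [5, 8, 16], up to the recent stationary theory of Chen and Jin [7], also derives uniqueness from derivative bounds.

Without collisions, Loeper [18] showed in the whole space that a bounded density suffices, in analogy with Yudovich's theorem [23]. His proof couples the trajectories of two solutions. It does not extend to (1.1), since coupled particles at different positions meet different collision partners. We prove that boundedness suffices for VPB as well.

### 1.1. Bounded solutions

Throughout, *convex* means bounded and $C^3$, with positive principal curvatures, as in [6].

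**Definition 1.** A *bounded solution* on $[0,T]$ is a function $F$, with a boundary value $F_\gamma$ satisfying (1.3), such that $|F|,|F_\gamma|\le Me^{-\theta|v|^2}$ for some $M,\theta>0$, and
$$\Big[\iint F\psi\Big]_s^t+\int_s^t\!\!\iint_{\partial\Omega\times\mathbb R^3}F_\gamma\psi\,(n\cdot v)=\int_s^t\!\!\iint\big\{F(\partial_t+v\cdot\nabla_x+E\cdot\nabla_v)\psi+Q(F,F)\psi\big\}\tag{1.4}$$
for all $s<t$ and all bounded Lipschitz $\psi$, with $E$ given by (1.2). On $\mathbb T^3$ the boundary terms are omitted.

### 1.2. Main results

Let $d(F,G)=\sup\{\iint(F-G)g\,dx\,dv:\|g\|_\infty+\|\nabla_{x,v}g\|_\infty\le1\}$.

**Theorem 1.** *Let $\Omega$ be convex or $\Omega=\mathbb T^3$. Two bounded solutions on $[0,T]$ with constants $M,\theta$ satisfy*
$$\sup_{0\le t\le T}d(F_1(t),F_2(t))\le C(\Omega,M,\theta,T)\,\|F_1(0)-F_2(0)\|_{L^1}^{1/3}.$$
*In particular, a bounded solution is determined by its initial datum.*

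**Theorem 2.** *Let $\Omega$ be convex.*

*(i) If $0\le F_0\le Me^{-\theta|v|^2}$, there is $T>0$ and a unique bounded solution on $[0,T]$ with datum $F_0$. It is nonnegative.*

*(ii) Let $w=e^{\vartheta|v|^2}$ with $0<\vartheta<1/4$. There are $\varepsilon_0,\lambda,C>0$ with the following property. If $F_0=\mu+\sqrt\mu f_0\ge0$, $\iint\sqrt\mu f_0=0$ and $\|wf_0\|_\infty\le\varepsilon_0$, then the solution $F=\mu+\sqrt\mu f\geq0$ is global, and*
$$\|wf(t)\|_\infty\le Ce^{-\lambda t}\|wf_0\|_\infty .$$

**Remark 1.** Theorem 2(ii) gives the existence, uniqueness and $L^\infty$ decay of [6] with the compatibility condition and both derivative hypotheses deleted. Theorem 1 also shows that the solutions of [6] are unique among all bounded ones.

**Remark 2.** As far as we know, Theorem 1 is new even on the torus. By reflection it covers a rectangular box with specular walls. Some restriction on size is to be expected, since nonuniqueness of renormalized solutions has been reported already for the neutral gas [22].

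**Remark 3.** We do not treat non-convex domains. There the adjoint solution jumps across grazing rays and leaves $H^1$.

### 1.3. Two half derivatives

Displacing a trajectory changes its probability of colliding by an amount governed by
$$\int\nabla_x\nu(F)(s,X(s),V(s))\,ds.\tag{1.5}$$
The function $F$ has no derivatives. However, velocity averaging gives $\nu(F)$ half a derivative in $L^2$, and integration along trajectories, the dual operation, supplies another half. So (1.5) is of order exactly zero, and no power can be lost.

The classical averaging lemma with a force [9] gains only $1/4$. A full $1/2$ is known for smooth forces [2]. We obtain $1/2$ for Lipschitz forces by a variant of the commutator method of Jabin, Lin and Tadmor [15]. To use it inside $Q^+$ we need slightly more than the one derivative of smoothing in [17, 3]. We get this by factoring the hard-sphere gain term into an X-ray transform and a Radon transform.

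### 1.4. Logarithmic losses

We smooth the coefficients at scale $e^{-J}$, with errors $e^{-cJ}$. All remaining constants are powers of $J$. Since trajectories solve a second-order equation, they are well behaved for times much longer than $1/J$, a fact also exploited in [14]. We solve the adjoint problem by contraction on windows of length $J^{-9/10}$, losing $J^3$ on each. The total loss is $e^{o(J)}$, which the errors beat.

## 2. Preliminaries

Sections 2–5 are written for convex $\Omega$. On the torus one takes $\chi=1$ and $y=0$ below and omits the extensions.

Fix bounded solutions $F_1,F_2$. Decreasing $\theta$, assume $\theta\le1/400$, and put
$$m=e^{-\theta|v|^2},\qquad\|g\|_m^2=\iint|g|^2m\,dx\,dv,\qquad\|g\|_{I,m}^2=\int_I\|g\|_m^2\,dt.$$
For large $J$ set
$$\varepsilon=e^{-J},\qquad R=J^{1/2},\qquad\Lambda=J^{1/10},\qquad\tfrac12J^{-9/10}\le\tau\le J^{-9/10},$$
with $T/\tau$ an integer. Thus $\tau J\le\Lambda$, and $\tau^2J$ and $\tau R$ are small. A *window* is an interval $I=[t_0,t_1]\subset[0,T]$ of length at most $2\tau$. Constants in $\lesssim$ are independent of $J$ and $I$.

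Write $\Omega=\{\xi<0\}$ with $\xi\in C^3(\mathbb R^3)$ and $c\le\nabla^2\xi\le C$, and let $\Omega'=\{\xi<-\varepsilon\}$. We use the following cutoffs.

- $\chi=\chi_0(\xi/\varepsilon)$ equals $1$ for $\xi\le-3\varepsilon$ and $0$ for $\xi\ge-2\varepsilon$.
- $\kappa=\kappa_0(v/R)$ equals $1$ for $|v|\le R/2$ and $0$ for $|v|\ge R$.
- $\varphi_\varepsilon$ is an even mollifier whose radius is a small multiple of $\varepsilon$, so that mollification on $\Omega'$ uses only values in $\Omega$.

The standard bound $\|\nabla^2\phi\|_{L^p}\le Cp\|\rho\|_\infty$, $p\ge2$, shows that $E$ is bounded and
$$|E(t,x)-E(t,x')|\le C\|\rho(t)\|_\infty|x-x'|\,(1+|\log|x-x'||).\tag{2.1}$$
Extend $E$ to $\mathbb R^3$ by the nearest-point projection onto $\overline\Omega$. Put $E^\varepsilon=\varphi_\varepsilon*E$, $\mathbf n=\nabla\xi/|\nabla\xi|$ and
$$\tilde E=E^\varepsilon-\chi_1(\xi/\varepsilon)(E^\varepsilon\cdot\mathbf n)\mathbf n,$$
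where $\chi_1=1$ on $[-3,\infty)$ and $\chi_1=0$ on $(-\infty,-4]$. Since $E\cdot n=0$ on $\partial\Omega$, we have $|E^\varepsilon\cdot\mathbf n|\lesssim\varepsilon J$ for $-4\varepsilon\le\xi\le0$. Hence
$$|\tilde E|\lesssim1,\quad|\nabla\tilde E|\lesssim J,\quad|\tilde E-E|\lesssim\varepsilon J\ \text{ in }\Omega,\quad\tilde E\cdot\nabla\xi=0\ \text{ on }\{\xi\ge-3\varepsilon\}.\tag{2.2}$$

Let $D=\partial_t+v\cdot\nabla_x+\tilde E\cdot\nabla_v$, with flow $Z=(X,V)(s;t,x,v)$ on $\mathbb R^6$. Unless stated otherwise, $E=E_1$. On a window,
$$|\nabla_xX|+|\nabla_vV|\lesssim1,\qquad|\nabla_vX|\lesssim|t-s|,\qquad|\nabla_xV|\lesssim\Lambda.\tag{2.3}$$
Moreover $m(V)\approx m(v)$ if $|v|\le2R$, and $m(V)\lesssim m(v)^{1/2}$ always. The flow preserves $dx\,dv$. It carries the flux measure $|n\cdot v|\,dS\,dv\,dt$ to itself and to $dx\,dv$ [6, Section 2].

**Lemma 1.** *(a) For $0\le r\le2\varepsilon$, each trajectory lies in $\{\xi<-r\}$ during a single time interval.*

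*(b) Trajectories leave $\Omega$ transversally. For $(t,x,v)\in I\times\gamma_+$, let $\alpha=n\cdot v$ and let $\ell$ be the time spent in $\Omega$ during $[t_0,t]$. Then*
$$\sup_{t,x}\int_{n\cdot v>0}\frac\ell\alpha\,\langle v\rangle^4m^{1/2}\,dv\lesssim\tau^{3/4}.\tag{2.4}$$

*(c) If a trajectory enters with velocity $u$ and leaves after a time $\ell\le1$, then $|n\cdot u|\lesssim\ell\langle u\rangle^2$.*

*Proof.* We have $\frac{d^2}{ds^2}\xi(X)=V\cdot\nabla^2\xi\,V+\tilde E\cdot\nabla\xi$. By (2.2) this is nonnegative where $\xi\ge-3\varepsilon$, which gives (a). It is $O(\langle u\rangle^2)$ in $\Omega$, which gives (c).

For (b), let $b(s)=-\xi(X(t-s))\ge0$ for $0\le s\le\ell$. Then $b(0)=0$, $b'(0)\approx\alpha$ and $b''\le CJb-c|V|^2$. Since $\tau^2J$ is small, $b(s)\le2b'(0)s$. In particular $\alpha>0$ if $\ell>0$. Integrating twice and using $b(\ell)\ge0$,
$$\alpha\gtrsim\int_0^{\ell/2}|V(t-s)|^2ds\gtrsim|v|^2\min(\ell,|v|).$$
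So either $\ell\lesssim\alpha/|v|^2$ or $|v|\lesssim\alpha^{1/3}$. In the first case $\ell/\alpha\lesssim\tau^{3/4}\alpha^{-3/4}|v|^{-1/2}$. In the second, $\ell/\alpha\lesssim\tau\alpha^{-1}\mathbf 1_{|v|\lesssim\alpha^{1/3}}$. Both functions of $v$ are locally integrable, and (2.4) follows. ∎

Part (a) provides an extension operator. Let $f$ be bounded on $I\times\Omega'\times\mathbb R^3$, with $Df\in L^1_tL^\infty$ there. Continue $f$ as a constant along each trajectory before and after its visit to $\Omega'$, and set it to zero on trajectories with no visit. The result satisfies
$$Df^{\rm ext}=\mathbf 1_{\Omega'}Df\quad\text{on }I\times\mathbb R^6.\tag{2.5}$$

**Lemma 2.** *For $g$ with values in a Hilbert space, and for scalar $u$,*
$$\|\chi g\|_{H^{1/2}}\lesssim\|g\|_{H^{1/2}}+J^{1/2}\|g\|_{L^\infty},\tag{2.6}$$
$$\int|\nabla\chi||u|^2\lesssim\|u\|_{H^1(\Omega)}^2,\qquad\int|\nabla\chi||u|^2\lesssim J\|u\|_{H^{1/2}(\mathbb R^3)}^2.\tag{2.7}$$

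*Proof.* We have $\|\chi(\cdot+z)-\chi\|_2^2\lesssim\min(|z|^2/\varepsilon,|z|,1)$. So the squared Gagliardo seminorm of $\chi$ is $O(J)$, which gives (2.6).

The trace inequality on the level sets of $\xi$ gives $\int|\nabla\chi||u|^2\lesssim\|u\|_2\|u\|_{H^1}$. For a dyadic block $u_N$ the integral is therefore $\lesssim\min(N,\varepsilon^{-1})\|u_N\|_2^2$. Sum the square roots by Cauchy–Schwarz. ∎

**Lemma 3.** *Let $\mathcal O=I'\times\Omega$ for an interval $I'$, and let $R'\ge1$. Suppose that $f$ is supported in $|v|\le R'$ and that*
$$(\partial_t+v\cdot\nabla_x)f=g_0+\nabla_v\cdot g_1\quad\text{in }\mathcal O\times\mathbb R^3,$$
*with $f,g_0,g_1$ of $L^2$ norm at most $1$. Suppose also that, for every $r$, the $L^2$ norm of $f$ within distance $r$ of $\partial\mathcal O$ is at most $r^{1/2}$. Then $u=\mathbf 1_{\mathcal O}\int f\,dv$ satisfies*
$$\|u(\cdot+z)-u\|_{L^2(\mathbb R^4)}\le CR'^{\,C}|z|^{1/12}.$$

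*Proof.* For such an equation on the whole space, velocity averages lie in $H^{1/4}(\mathbb R^4)$ [9]. The constant is polynomial in $R'$ by scaling. Cutting $f$ off at distance $r$ from $\partial\mathcal O$ gives the bound $CR'^{\,C}(r^{-1}|z|^{1/4}+r^{1/2})$. Take $r=|z|^{1/6}$. ∎

## 3. Half a derivative from mixing in velocity

Define
$$\|f\|_{\mathcal V}=\|\langle v\rangle^5f\|_{H^{-3/4}_v},\qquad\mathcal H=L^2\big(I;H^{1/2}(\mathbb R^3_x;\mathcal V)\big).$$
Note that $f\mapsto\int f\,dv$ is bounded on $\mathcal V$. This section proves two estimates.

**Proposition 3.** *For any field satisfying the first two bounds of (2.2),*
$$\|f\|_{\mathcal H}^2\lesssim\Lambda\|\langle v\rangle^5f\|_{L^\infty L^2}^2+\|\langle v\rangle^5f\|_{L^\infty L^2}\|\langle v\rangle^5Df\|_{L^1L^2}.$$

**Proposition 4.** *Let $\mathcal B(f,g,c)=\int Q^+(f,g)\,c\,dv$. Then*
$$|\mathcal B(f,g,c)|\lesssim\|f\|_{\mathcal V}\|g\|_{\mathcal V}\|c\|_{L^\infty_v},\tag{3.1}$$
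$$|\mathcal B(f,g,c)|\lesssim\|f\|_{L^2_v(1/m)}\|g/m\|_{L^\infty_v}\|c\|_{L^2_v(m)}.\tag{3.2}$$

*Proof of Proposition 3.* Replacing $f$ by $\langle v\rangle^5f$, we may drop the weight. By density, take $f$ to be $C^1$ in $(x,v)$ with compact support. Let $k,\eta$ be the Fourier variables of $x,v$, and let $\mathsf M$ be the multiplier with symbol
$$\mathsf m=\frac{k\cdot\nabla\Theta(\eta)}{(\langle\eta\rangle^2+|k|^2)^{1/2}},\qquad\Theta=\langle\eta\rangle-\langle\eta\rangle^{1/2}.$$
Direct differentiation gives $|\nabla\Theta|\le1$ and $\nabla^2\Theta\ge\frac14\langle\eta\rangle^{-3/2}$. Hence $|\mathsf m|\le1$ and
$$k\cdot\nabla_\eta\mathsf m\ge\frac{|k|^2}{4\langle\eta\rangle^{3/2}(\langle\eta\rangle^2+|k|^2)^{1/2}}-1\ge c\langle k\rangle\langle\eta\rangle^{-3/2}-C.$$
The equation gives
$$\frac d{dt}\langle\mathsf Mf,f\rangle+\int(k\cdot\nabla_\eta\mathsf m)|\hat f|^2=-\langle[\mathsf M,\tilde E\cdot\nabla_v]f,f\rangle+2\,\mathrm{Re}\langle\mathsf Mf,Df\rangle.$$

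Fix $\eta$. As an operator in $x$, $\mathsf M$ is convolution with a derivative of a rescaled Bessel kernel, bounded by $C|x|^{-3}e^{-\langle\eta\rangle|x|/2}$. Its commutator with $\tilde E$ has a kernel bounded by $CJ|x-x'|^{-2}e^{-\langle\eta\rangle|x-x'|/2}$, and so has norm $\lesssim J/\langle\eta\rangle$. On the torus, periodize the kernel. This compensates the factor $\eta$ from $\nabla_v$, so $\|[\mathsf M,\tilde E\cdot\nabla_v]\|\lesssim J$. Integrate over $I$ and use $\tau J\le\Lambda$. ∎

*Proof of Proposition 4.* Estimate (3.2) is the $L^2$ boundedness of Grad's gain operator for the Maxwellian $m$ [11, Chapter 3].

For (3.1), write $u=v+s\omega+y$ with $y\perp\omega$. Then
$$Q^+(f,g)(v)=\int_{\mathbb S^2}\Big(\int_{\omega^\perp}f(v+y)\,dy\Big)\Big(\int_{\mathbb R}|s|\,g(v+s\omega)\,ds\Big)d\omega.$$
Equivalently, $Q^+(f,g)(v)=2\iint f(v+y)g(v+z)\,\delta(y\cdot z)\,dy\,dz$. In particular $Q^+$ is symmetric.

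Suppose first that $f,g$ are supported in a fixed ball. Then so is $Q^+(f,g)$, and we may insert smooth cutoffs in $y$ and $s$. The two brackets become Fourier multipliers, of sizes $\langle\eta-(\eta\cdot\omega)\omega\rangle^{-2}$ and $\langle\eta\cdot\omega\rangle^{-2}$. Their squares integrate over $\omega$ to $O(\langle\eta\rangle^{-2})$ and $O(\langle\eta\rangle^{-1})$. By Cauchy–Schwarz in $(v,\omega)$,
$$\|Q^+(f,g)\|_{L^1}\lesssim\|f\|_{H^{-1}}\|g\|_{H^{-1/2}}.$$
Symmetry and bilinear interpolation give the same bound on $H^{-3/4}\times H^{-3/4}$. For supports in a ball of radius $r\ge1$, scaling multiplies the constant by at most $r^4$. A dyadic partition in $|v|$, summed against the weight $\langle v\rangle^5$, proves (3.1). ∎

Note that $\int f\,\nu(g)\,dv=\mathcal B(f,g,1)$. Our smoothed coefficients are
$$\beta_i=\chi\kappa\,(\varphi_\varepsilon*F_i),\qquad i=1,2,$$
with mollification in $(x,v)$. They satisfy $|\beta_i|\lesssim m$ and $|\nabla_x\beta_i|\lesssim m/\varepsilon$.

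**Lemma 4.** *We have*
$$\|\beta_i\|_{\mathcal H}\lesssim\Lambda^{1/2},\qquad\|\chi\kappa F_i-\beta_i\|_{L^2_{t,x}\mathcal V}\lesssim\varepsilon^{1/80}.$$
*If $\|\psi\|_\infty+\|D\psi\|_{L^1L^\infty}\lesssim1$ on $I\times\Omega\times\mathbb R^3$, then also $\|\beta_1\psi\|_{\mathcal H}\lesssim\Lambda^{1/2}$.*

*Proof.* Let $b_i=\kappa(\varphi_\varepsilon*F_i)$ on $\Omega'$, and let $D_i$ be built from $\tilde E_i$. Mollify (1.1). We have $|Q(F_i,F_i)|\lesssim\langle v\rangle m$. The commutator with $v\cdot\nabla_x$ is $O(m)$. The force commutator is $O(Jm)$, by (2.1) and (2.2). Thus $|D_ib_i|\lesssim Jm$.

Extend $b_i$ along its own flow by (2.5). The extension is $O(m)$ and has bounded support in $x$. Proposition 3 gives $\|b_i^{\rm ext}\|_{\mathcal H}\lesssim\Lambda^{1/2}$. Multiplication by $\chi$ adds $(\tau J)^{1/2}\le\Lambda^{1/2}$, by (2.6). The same proof applies to $b_1\psi$, since both factors are transported by $D_1$.

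For the approximation, let $e=\langle v\rangle^5(\chi\kappa F_i-\beta_i)$ and mollify it in $v$ at scale $\delta$. This changes $e$ by $O(\delta^{3/4})$ in $L^2_{t,x}H^{-3/4}_v$. At each $v$, the mollified function is $\chi$ times the average of $F_i-\varphi_\varepsilon*F_i$ against a weight of $C^1$ norm $O(R^5\delta^{-4})$. By Lemma 3 its $L^2$ norm is $\lesssim R^C\delta^{-4}\varepsilon^{1/12}$. Take $\delta=\varepsilon^{1/60}$. ∎

**Lemma 5.** *For $a,c$ on $I\times\mathbb R^6$ and any subinterval $I'\subset I$,*
$$\Big|\int_{I'}\!\int\mathcal B(a,\partial_{x_j}\beta_i,c)\,dx\,dt\Big|\lesssim\Lambda^{1/2}\|a\|_{\mathcal H}\|c\|_\infty+J^{1/2}\|a\|_{I,1/m}\big(\|c\|_{I,m}+\|\nabla_xc\|_{I,m}\big).$$

*Proof.* Decompose $\beta_i=\sum_N\beta_N$ dyadically in $x$. For each $N$, split $c=c_{\le N/8}+c_{>N/8}$ smoothly in frequency.

In the term with $c_{\le N/8}$, only frequencies of $a$ comparable to $N$ contribute. By (3.1) and Cauchy–Schwarz in $(t,x,N)$, these terms sum to at most $C\|a\|_{\mathcal H}\|\beta_i\|_{\mathcal H}\|c\|_\infty$.

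For the others, use (3.2) and $|\nabla_x\beta_N|\lesssim\min(N,\varepsilon^{-1})m$. Their sum is at most
$$C\|a\|_{I,1/m}\sum_N\min\big(1,(\varepsilon N)^{-1}\big)\,N\|c_{>N/8}\|_{I,m}.$$
The first factor in the sum has $\ell^2$ norm $O(J^{1/2})$. The second has $\ell^2$ norm $\lesssim\|c\|_{I,m}+\|\nabla_xc\|_{I,m}$. ∎

## 4. The adjoint problem in $H^1\cap L^\infty$

The boundary terms in (1.4) vanish when
$$\psi|_{\gamma_+}=\Pi\psi:=c_\mu\int_{n\cdot u<0}\psi(t,x,u)\,\mu(u)\,|n\cdot u|\,du.\tag{4.1}$$
For a pair $g=(g_1,g_2)$ define
$$\mathcal K_g\psi(v)=\iint|(v-u)\cdot\omega|\,(g_1+g_2)(u)\,\psi(v')\,d\omega\,du-\nu(g_1\psi)-\nu(g_2)\psi.$$
Let $j=\mathbf 1_\Omega\int F_2\nabla_v\psi\,dv$. Let $\Phi(t)\in H^1(\Omega)$ have mean zero and satisfy
$$\int_\Omega\nabla\Phi\cdot\nabla u=\int_\Omega(\varphi_\varepsilon*j)\cdot\nabla u\qquad\text{for all }u\in H^1(\Omega).$$
The regularized adjoint of the collision and field terms is
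$$\mathcal A\psi=\kappa\,(\mathcal K_\beta\psi-\chi\Phi),\qquad\beta=(\beta_1,\beta_2).$$

**Proposition 5.** *Let $J$ be large and $\|g\|_\infty+\|\nabla_{x,v}g\|_{I,m}\le1$ on $I\times\Omega\times\mathbb R^3$. There is a solution of*
$$-D\psi=\mathcal A\psi+\chi\kappa g,\qquad\psi(t_1)=0,$$
*which satisfies (4.1) and*
$$\|\psi\|_\infty+\|\nabla_{x,v}\psi\|_{I,m}+\|\Phi\|_{L^2H^1}\lesssim J.$$

We iterate on the right-hand side. A *source* is a function $S\in L^1(I;L^\infty)\cap L^2(I;H^1_{x,v})$ supported in $\operatorname{supp}\chi\times\{|v|\le R\}$. On $I\times\mathbb R^6$ define
$$\psi^S(t,z)=\int_t^{t_1}S(s,Z(s;t,z))\,ds,$$
and set
$$N_0=\|S\|_{L^1L^\infty},\qquad N_1=\sup_t\|\nabla_x\psi^S(t)\|_m,\qquad N_2=\tau^{1/2}\|\nabla_vS\|_{I,m},$$
$$[S]=N_0+J^{-1/4}N_1+J^{1/2}N_2.$$
Differentiating $-D\psi^S=S$ gives
$$-D\nabla_v\psi^S=\nabla_x\psi^S+\nabla_vS,\qquad-D\partial_{x_j}\psi^S=\partial_{x_j}S+\partial_{x_j}\tilde E\cdot\nabla_v\psi^S.$$
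Let $G^S$ be the integral over $I$ of $|\nabla_x\psi^S|+|\nabla_vS|$ along the trajectory through a given point. The first equation gives
$$|\nabla_v\psi^S|\le G^S,\qquad DG^S=0,\qquad\sup_t\|G^S\|_m\lesssim\tau N_1+N_2.\tag{4.2}$$
In the second equation, the last term contributes $O(\Lambda(\tau N_1+N_2))$ to $N_1$. Since $\Lambda\tau$ is small, duality gives
$$N_1\lesssim\Lambda N_2+\sup\Big|\int_t^{t_1}\!\!\iint a\,\partial_{x_j}S\Big|.\tag{4.3}$$
The supremum runs over $t$, $j$ and all $a$ with $Da=0$, supported in $|v|\le2R$, with $\sup_I\|a\|_{1/m}\le1$. For such $a$, Proposition 3 gives
$$\|\kappa a\|_{\mathcal H}+\big\||a|\big\|_{\mathcal H}\lesssim\Lambda^{1/2},\qquad\|a\|_{I,1/m}\lesssim\tau^{1/2}.\tag{4.4}$$

**Lemma 6.** *There is a linear map $S\mapsto\psi=\mathcal US$ such that $-D\psi=S$ in $\Omega$, $\psi(t_1)=0$, and (4.1) holds. If $[S]\le1$, then*
$$\|\psi\|_\infty+\|\nabla_x\psi\|_{I,m}\lesssim1,\qquad|\nabla_v\psi|\le G,$$
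*where $DG=0$ on $I\times\mathbb R^6$ and $\sup_t\|G\|_m\lesssim J^{-1/2}$.*

*Proof.* By Lemma 1(a), $\psi^S=0$ on $\gamma_+$. Let $y\in H^1\cap L^\infty(I\times\partial\Omega)$ with $y(t_1)=0$. Define $\psi^y=y(t_f,x_f)$ if the forward trajectory leaves $\Omega$ at $(t_f,x_f)$ with $t_f<t_1$, and $\psi^y=0$ otherwise. We take $\psi=\psi^S+\psi^y$, where
$$y=\Pi\psi^S+\Pi\psi^y.\tag{4.5}$$
By density, it suffices to prove the estimates for smooth $S$ and Lipschitz $y$. Then $\psi^y$ is locally Lipschitz away from the grazing set, because exits are transversal. Below, $\nabla y$ is the gradient on $I\times\partial\Omega$.

*Step 1.* Let $\alpha$ and $\ell$ be evaluated at the exit point. Differentiating $\xi(X(t_f))=0$ and using (2.3),
$$|\nabla_{t,x}\psi^y|\lesssim\frac{\langle v\rangle^2}\alpha|\nabla y|(t_f,x_f),\qquad|\nabla_v\psi^y|\le G^y:=C\,\frac{\ell\langle v_f\rangle}\alpha|\nabla y|(t_f,x_f).$$
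Here $v_f$ is the exit velocity. We regard $G^y$ as constant along the whole trajectory, and as zero on trajectories that do not exit during $I$. Parametrize trajectories by their exit data, with measure $\alpha\,dS\,dv\,dt$. Then (2.4) gives
$$\|\nabla_x\psi^y\|_{I,m}\lesssim\tau^{3/8}\|\nabla y\|_2,\qquad\sup_t\|G^y\|_m\lesssim\tau^{7/8}\|\nabla y\|_2.\tag{4.6}$$

*Step 2.* For $\psi=\psi^S$ or $\psi^y$,
$$|\nabla\Pi\psi|\lesssim\int_{n\cdot u<0}\big(|\nabla_{t,x}\psi|\,|n\cdot u|+|\psi|\,|u|\big)\mu\,du.\tag{4.7}$$
To justify this, cut off $|n\cdot u|<\delta$. The derivative of the cutoff contributes $O(\delta)$.

On $\gamma_-$, the function $\psi^y$ vanishes unless the flight ends within $I$. In that case $|n\cdot u|\lesssim\ell\langle u\rangle^2$ by Lemma 1(c). Hence $\|\Pi\psi^y\|_\infty\lesssim\tau\|y\|_\infty$, and by Cauchy–Schwarz
$$\Big(\int|\nabla_{t,x}\psi^y|\,|n\cdot u|\,\mu\,du\Big)^2\lesssim\int\ell\,|\nabla_{t,x}\psi^y|^2\,|n\cdot u|\,\mu\,du.$$
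Integrate over $I\times\partial\Omega$, change to exit data, and apply (2.4). This gives
$$\|\nabla\Pi\psi^y\|_2\lesssim\tau^{3/8}\|\nabla y\|_2+\tau^{1/2}\|y\|_\infty.$$
Also $\Pi\psi^y$ and $\Pi\psi^S$ vanish at $t_1$. So (4.5) is solved by a Neumann series in $H^1\cap L^\infty$.

*Step 3.* A trajectory entering at time $t$ stays outside $\Omega$ during $[t_0,t)$. Hence $\psi^S(t,z)=\psi^S(t_0,Z(t_0;t,z))$ near $\gamma_-$. By (2.3), measure preservation and (4.2), the flux norm of $m^{1/2}\nabla_{x,v}\psi^S$ on $I\times\gamma_-$ is
$$\lesssim N_1+\Lambda(\tau N_1+N_2)\lesssim J^{1/4}.$$
The time derivative is obtained from $D\psi^S=0$, which holds near the wall. Thus (4.7) and Step 2 give $\|y\|_\infty\lesssim1$ and $\|\nabla y\|_2\lesssim J^{1/4}$.

Put $G=G^S+G^y$. By (4.2) and (4.6),
$$\|\nabla_x\psi\|_{I,m}\lesssim\tau^{3/8}J^{1/4}\lesssim1,\qquad\sup_t\|G\|_m\lesssim\tau^{7/8}J^{1/4}+J^{-1/2}\lesssim J^{-1/2}.\qquad∎$$

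*Proof of Proposition 5.* Let $[S]\le1$, $\psi=\mathcal US$ and $S'=\mathcal A\psi$. We show that $[S']\lesssim J^{-3/20}$.

*Step 1: the field.* We have $|j|\lesssim\int Gm\,dv$. Apply Proposition 3 to $Gm$ and use $H^{1/2}(\mathbb R^3)\subset L^3$:
$$\|j\|_{L^2_{t,x}}\lesssim\tau^{1/2}J^{-1/2},\qquad\|j\|_{L^2_tL^3_x}\lesssim\Lambda^{1/2}J^{-1/2}.$$
Take $p=3+1/J$. We use the inequality $|\Phi(x)|\lesssim\int_\Omega|x-x'|^{-2}|\nabla\Phi(x')|\,dx'$, Hölder's inequality, and the $L^p$ estimate for the Neumann problem. They give
$$\|\Phi\|_\infty\lesssim J^{2/3}\|\varphi_\varepsilon*j\|_p\lesssim J^{2/3}\|j\|_3.$$
Therefore
$$\|\Phi\|_{L^2H^1}\lesssim\tau^{1/2}J^{-1/2},\qquad\|\Phi\|_{L^1L^\infty}\lesssim\tau^{1/2}\Lambda^{1/2}J^{1/6}\le J^{-7/30}.\tag{4.8}$$
Since $|\kappa\mathcal K_\beta\psi|\lesssim R$, we obtain $N_0(S')\lesssim\tau R+J^{-7/30}\lesssim J^{-1/5}$.

*Step 2: velocity derivatives.* Differentiation need not fall on $\beta_i$, because
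$$\int_{\mathbb S^2}|(v-u)\cdot\omega|\psi(v')\,d\omega=\frac{|v-u|}2\int_{\mathbb S^2}\psi\Big(\frac{v+u}2+\frac{|v-u|}2\sigma\Big)d\sigma.$$
The $v$-gradient of this expression is at most $C\|\psi\|_\infty+C\int|(v-u)\cdot\omega|\,|\nabla_v\psi|(v')\,d\omega$. By (3.2), $|\nu(\beta_2)|\lesssim R$ on $\operatorname{supp}\kappa$, and (4.8),
$$\|\nabla_vS'\|_{I,m}\lesssim\tau^{1/2}(1+RJ^{-1/2}).$$
So $N_2(S')\lesssim\tau$.

*Step 3: spatial derivatives.* Let $a$ be as in (4.3), and write $\partial=\partial_{x_j}$. By (2.5), Proposition 3 and $N_0(S)\le1$, we also have $\|\kappa a\psi^{\rm ext}\|_{\mathcal H}\lesssim\Lambda^{1/2}$. The integral of $a\,\partial S'$ consists of four groups of terms.

1. The terms $\mathcal B(\kappa a,\beta_1+\beta_2,\partial\psi)$ and $\int\kappa a\,\nu(\beta_2)\,\partial\psi\,dv$. By (3.2), (4.4) and Lemma 6 they contribute $O(\tau^{1/2}R)$.

2. The term $\mathcal B(\kappa a,\partial(\beta_1+\beta_2),\psi)$. Extend $\psi$ in $x$ by an operator bounded on $L^\infty$ and on $H^1$. Lemma 5 then gives $O(\Lambda+J^{1/2}\tau^{1/2})$.

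3. The terms $\mathcal B(\kappa a,\partial(\beta_1\psi),1)$ and $\mathcal B(\kappa a\psi^{\rm ext},\partial\beta_2,1)$. By (3.1) and the duality of $H^{1/2}$ with $H^{-1/2}$, each is bounded by a product of two $\mathcal H$ norms. By Lemma 4 they contribute $O(\Lambda)$.

4. The term $\int\kappa a\,\partial(\chi\Phi)\,dv$. Apply (2.7) to $\Phi$ and to $\int|a|\,dv$. It contributes $O\big((\tau^{1/2}+J^{1/2}\Lambda^{1/2})\|\Phi\|_{L^2H^1}\big)=O(1)$.

So $N_1(S')\lesssim\Lambda$ by (4.3). Together with Steps 1 and 2, this proves $[S']\lesssim J^{-3/20}$.

*Step 4: iteration.* The source $S_0=\chi\kappa g$ has $N_0\lesssim\tau$ and $N_2\lesssim\tau^{1/2}$. Treating $\nabla\chi$ by (2.7) and (4.4) gives $N_1\lesssim(\tau J\Lambda)^{1/2}\le\Lambda$. Hence $[S_0]\lesssim J$.

For large $J$, the terms of $S=\sum_{n\ge0}(\mathcal A\mathcal U)^nS_0$ decay geometrically in $[\,\cdot\,]$. For fixed $J$ we also have $\|\mathcal A\mathcal US\|_{L^2H^1}\le C_J[S]$, so the sum is a source. Take $\psi=\mathcal US$, and apply Lemma 6 and (4.8). ∎

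## 5. Stability and uniqueness

*Proof of Theorem 1.* Let $h=F_1-F_2$ and $\delta=\|h(0)\|_{L^1}$.

*Step 1: duality.* Let $\psi$ be given by Proposition 5. It is bounded, and its equation shows that it is in $W^{1,1}$ with the weight $m$. By density it is admissible in (1.4), and (4.1) removes the boundary terms.

Since $Q^+$ is symmetric,
$$Q(F_1,F_1)-Q(F_2,F_2)=Q^+(h,F_1+F_2)-\nu(h)F_1-\nu(F_2)h.$$
The adjoint of the right side, as an operator on $h$, is $\mathcal K_F$ with $F=(F_1,F_2)$. Next, $F_1E_1-F_2E_2=hE_1+F_2(E_1-E_2)$. By (1.2) and the definition of $\Phi$,
$$\int_\Omega(E_1-E_2)\cdot(\varphi_\varepsilon*j)=-\iint h\,\Phi.$$
Hence
$$\frac d{dt}\iint h\psi=-\iint h\,\chi\kappa g+\mathcal R,\tag{5.1}$$
where
$$\begin{aligned}\mathcal R={}&\iint h\,(E_1-\tilde E_1)\cdot\nabla_v\psi+\int_\Omega(E_1-E_2)\cdot(j-\varphi_\varepsilon*j)\\&-\iint h\,(1-\chi\kappa)\Phi+\iint h\,(\mathcal K_F-\kappa\mathcal K_\beta)\psi.\end{aligned}$$

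*Step 2: the remainder.* We claim that
$$\int_I|\mathcal R|\,dt\lesssim e^{-cJ}\tag{5.2}$$
for some $c>0$ independent of $J$. All norms of $\psi$ and $\Phi$ used here are $O(J)$, and powers of $J$ are absorbed by decreasing $c$.

The first term of $\mathcal R$ is controlled by (2.2). In the second, move the mollifier onto $\mathbf 1_\Omega(E_1-E_2)$. By (2.1), mollification changes this function by $O(\varepsilon^{1/2})$ in $L^2$. The third term is supported in a layer of width $O(\varepsilon)$ or in $|v|\ge R/2$, and so is small as well.

In the last term we may, for the same reason, replace $h$ by $\kappa h$ and $F_i$ by $\chi\kappa F_i$. With $e_i=\chi\kappa F_i-\beta_i$, what remains is
$$\mathcal B(\kappa h,e_1+e_2,\psi)-\mathcal B(\kappa h\psi,e_2,1)-\int e_1\,\psi\,\nu(\kappa h)\,dv.$$
By (3.1) and Lemma 4, the first two terms contribute $O(J\varepsilon^{1/80})$. The third is at most
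$$C\|e_1\|_{\mathcal V}\big\|\langle v\rangle^{-5}\kappa(v/2)\,\psi\,\nu(\kappa h)\big\|_{H^1_v}\lesssim\|e_1\|_{\mathcal V}\big(\|\psi\|_\infty+\varepsilon^{-2\theta}\|\nabla_v\psi\|_{L^2_v(m)}\big).$$
Since $2\theta<1/80$, this proves (5.2).

*Step 3: successive windows.* Let $I_k=[(k-1)\tau,k\tau]$ and
$$\mathcal N_k=\sup\Big\{\Big|\int_{I_k}\!\iint hg\Big|:\ \|g\|_\infty+\|\nabla_{x,v}g\|_{I_k,m}\le1\Big\}.$$
Replacing $g$ by $\chi\kappa g$ costs $O(e^{-cJ})$. Integrating (5.1) over $I_1$ gives $\mathcal N_1\le J^3(\delta+e^{-cJ})$.

For $k\ge2$, apply Proposition 5 on $I_{k-1}\cup I_k$, with $g$ extended by zero. Multiply (5.1) by a function $\zeta(t)$ that increases linearly from $0$ to $1$ on $I_{k-1}$ and equals $1$ on $I_k$. Then
$$\int_{I_k}\!\iint h\,\chi\kappa g=\frac1\tau\int_{I_{k-1}}\!\iint h\psi+O(e^{-cJ}).$$
Thus $\mathcal N_k\le J^3(\mathcal N_{k-1}+e^{-cJ})$ for large $J$. There are at most $2TJ^{9/10}$ windows, so
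$$\sum_k\mathcal N_k\le\exp\big(CJ^{9/10}\log J\big)\,(\delta+e^{-cJ}).\tag{5.3}$$

*Step 4: conclusion.* Let $g(x,v)$ be as in the definition of $d$, and put $H(t)=\iint h(t)g$. By (1.4), $H$ is Lipschitz, uniformly in $g$.

If $\delta=0$, let $J\to\infty$ in (5.3). Then $H$ integrates to zero on every interval, so $h=0$.

If $\delta>0$ is small, choose $J=c^{-1}\log(1/\delta)$. The integral of $H$ over any interval is then $O(\delta^{2/3})$. Intervals of length $\delta^{1/3}$ give $|H(t)|\lesssim\delta^{1/3}$. For larger $\delta$ the assertion is trivial. ∎

## 6. Local existence

The remaining sections prove the existence statements of Theorem 2. From now on $D=\partial_t+v\cdot\nabla_x+E\cdot\nabla_v$, where $E$ is the field (1.2) of a prescribed bounded density.

Since $E\in L^\infty_tW^{1,p}$, bounded solutions of $Df+af=g$ have boundary values and satisfy the chain rule in Green's formula. They are determined by their initial and incoming data [19, 4].

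By (2.1) and Osgood's lemma, the characteristics are unique and are limits of those of $\tilde E$. They leave $\Omega$ transversally, because $b\ge0$, $b''\le Cb(1+|\log b|)$ and $b(0)=b'(0)=0$ force $b=0$. So the exit times converge too. Consequently the flow preserves the same measures, Lemma 1(c) holds, and Duhamel's formula is valid along characteristics. We write $t_b$ for the backward exit time and $x_b$ for the exit point.

*Proof of Theorem 2(i).* Assume $\theta<1/2$ and $T\le\theta/2$. Let $\mathfrak K$ be the set of $G$ such that
$$0\le G\le C_0Me^{-(\theta-t)|v|^2},\qquad(\partial_t+v\cdot\nabla_x)G=g_0+\nabla_v\cdot g_1,$$
with $|g_0|+|g_1|\le C_1\langle v\rangle e^{-\theta|v|^2/2}$. This set is convex and weak-$*$ compact. Given $G\in\mathfrak K$, with field $E$, solve
$$DF+\nu(G)F=Q^+(G,G),\qquad F(0)=F_0,$$
with the boundary condition (1.3).

The function $H=e^{(\theta-t)|v|^2}F$ is damped at a rate at least $|v|^2/2-C\|E\|_\infty^2$. Its source is at most $C(C_0M)^2\langle v\rangle$. For small $T$, the initial datum and the source therefore contribute at most $2M+C(C_0M)^2\sqrt T$ along any one flight.

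By Lemma 1(c), flights from wall to wall contribute at most $CT\sup_{\gamma_-}H$ to the incoming values of $H$. So the boundary condition is solved by a Neumann series, and
$$0\le H\le C\big(M+(C_0M)^2\sqrt T\big).$$
Choosing $C_0$, then $C_1$, then $T$, we get $F\in\mathfrak K$.

Suppose $G_n\to G$ weakly-$*$ in $\mathfrak K$. By [9], all velocity averages converge strongly, and hence so do $E_n$ and $\nu(G_n)$. Also $Q^+(G_n,G_n)\to Q^+(G,G)$ in distributions. Indeed, $\int Q^+(G,G)\psi\,dv$ is the integral of $G(v)G(u)$ against a continuous kernel, which can be approximated by sums of products.

Any weak limit of $F_n$, together with its boundary value, thus solves the linear problem for $G$. That solution is unique, so the map $G\mapsto F$ is continuous. The Schauder–Tychonoff theorem gives a solution of VPB, and Theorem 1 gives uniqueness. ∎

## 7. $L^2$ coercivity

Let $L=\nu-K$ be the linearized collision operator, with $\nu=\nu(\mu)\approx\langle v\rangle$ and $\nu_0=\inf\nu$. Let $\Gamma(f,f)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu f)$, and let $\mathbf P$ be the projection onto $\ker L$. On $\gamma_+$, let $P_\gamma$ be the orthogonal projection onto $\sqrt\mu$ for the flux measure, whose $L^2$ norm we write as $|\cdot|_+$. We use the classical bounds [11, 13]
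$$\langle Lf,f\rangle\gtrsim\|\nu^{1/2}(\mathbf I-\mathbf P)f\|_2^2,\qquad|w\Gamma(f,f)|\lesssim\nu\|wf\|_\infty^2.$$

Let $E$ be the field of a prescribed density of sup norm at most $\delta_0$. Consider
$$Df-\tfrac12(v\cdot E)f+Lf+v\cdot\nabla\phi_f\sqrt\mu=g,\qquad\int g\sqrt\mu\,dv=0.\tag{7.1}$$
Here $\sqrt\mu f$ satisfies (1.3), has total mass zero, and generates the potential $\phi_f$. We assume that $wf$ and $wg/\nu$ are bounded on finite time intervals. VPB is the case $E=-\nabla\phi_f$, $g=\Gamma(f,f)$.

**Proposition 6.** *For small $\lambda$ and $\delta_0$,*
$$\sup_{t\le T}e^{\lambda t}\|f(t)\|_2\lesssim\|f_0\|_2+\sup_{t\le T}e^{\lambda t}\|g(t)\|_2,$$
*uniformly in $T$.*

Estimates of this kind appear in [10, 6]. We give a proof at the present regularity. It uses a space-time Nečas inequality, in the spirit of [1].

**Lemma 7.** *Suppose that on $[0,1]$*
$$(\partial_t+v\cdot\nabla_x)f+v\cdot\nabla\phi_f\sqrt\mu=g_0+\nabla_v\cdot g_1,$$
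*with the above mass and boundary conditions. Then*
$$\int_0^1\|f\|_2^2\lesssim\int_0^1\Big(\|(\mathbf I-\mathbf P)f\|_2^2+|(1-P_\gamma)f|_+^2+\|g_0/\nu\|_2^2+\|g_1\|_2^2\Big).$$

*Proof.* Write $\mathbf Pf=(a+b\cdot v+c|v|^2)\sqrt\mu$. Taking moments, the squared $H^{-1}((0,1)\times\Omega)$ norms of
$$\partial_ta,\qquad\partial_tb+\nabla a+\nabla\phi_f,\qquad\partial_ib_j+\partial_jb_i+2\delta_{ij}\partial_tc,\qquad\nabla c\tag{7.2}$$
are bounded by the right side of the claim.

Omit $\nabla\phi_f$ from (7.2). Modulo derivatives of the resulting expressions, the following vanish in turn: $\nabla_x^2b$, $\partial_t^2b$, $\partial_t^3c$ and $\nabla_x^3a$. Hence all third derivatives of $U=(a,b,c)$ in $(t,x)$ vanish in the same sense. Nečas' inequality on a Lipschitz domain [21] reads $\|u\|_{H^k}\lesssim\|\nabla u\|_{H^{k-1}}+\|u\|_{H^{k-1}}$. Applied with $k=0,-1,-2$, it bounds $\|U\|_{L^2}$ by the $H^{-1}$ norms of (7.2), of $U$ and of $\nabla\phi_f$.

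If the lemma fails, take $f_n$ of norm one whose right sides tend to zero. Since $L^2\subset H^{-1}$ compactly, the last bound applied to differences shows that a subsequence converges in $L^2$. The limit $f=\mathbf Pf$ is nonzero, and the expressions (7.2) vanish for it.

Now test the equation with $\zeta(t,x)q(v)\sqrt\mu$, where $\zeta\in C_c^\infty((0,1)\times\mathbb R^3)$ and $\int qv\mu\,dv=0$. The boundary terms tend to zero, because $f_n$ differs on the wall from a multiple of $\sqrt\mu$ by $o(1)$.

The choice $q=v_i(|v|^2-5)$ gives $\nabla(c\mathbf 1_\Omega)=0$ in $\mathbb R^3$, so $c=0$. The choice $q=v_iv_j-\delta_{ij}$ shows that $b\mathbf 1_\Omega$ has zero symmetric gradient in $\mathbb R^3$, so $b=0$. Then $a+\phi_f$ is constant in $x$. Multiplying by $a$, which has mean zero, gives $\|a\|_2^2+\|\nabla\phi_f\|_2^2=0$. This is a contradiction. ∎

*Proof of Proposition 6.* Let $\mathcal E=\|f\|_2^2+\|\nabla\phi_f\|_2^2$. The chain rule and the continuity equation give
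$$\frac12\frac{d\mathcal E}{dt}+\langle Lf,f\rangle+\frac12|(1-P_\gamma)f|_+^2=\frac12\iint(v\cdot E)f^2+\iint gf.$$
Let $\mathcal D_n$ and $\mathcal G_n$ be the integrals over $[n,n+1]$ of the dissipation and of $\|g\|_2^2$. Apply Lemma 7 with $g_0=g-Lf+\frac12(v\cdot E)f$ and $g_1=-Ef$. For small $\delta_0$ it gives
$$\int_n^{n+1}\mathcal E\lesssim\mathcal D_n+\mathcal G_n.$$
The energy identity and Young's inequality then yield
$$\mathcal E(n+1)+c\mathcal D_n\le\mathcal E(n)+C\mathcal G_n,\qquad\mathcal E(n+1)\lesssim\mathcal D_n+\mathcal G_n.$$
Hence $\mathcal E(n+1)\le q\,\mathcal E(n)+C\mathcal G_n$ with $q<1$. Gronwall's inequality handles intermediate times. ∎

## 8. Global existence and exponential decay

Fix $\lambda\le\nu_0/4$ as in Proposition 6, and let $\|f\|_\lambda=\sup_{t\le T}e^{\lambda t}\|wf(t)\|_\infty$. Constants below are independent of $T$.

**Proposition 7.** *For small $\delta_0$, problem (7.1) has a unique solution, and*
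$$\|f\|_\lambda\lesssim\|wf_0\|_\infty+\|g/\nu\|_\lambda.$$

The usual change of variables $v\mapsto X$ of [13, 6] requires a Lipschitz field. We replace it by iterating the gain of integrability from Lemma 3.

*Proof.* *Step 1: Duhamel's formula.* Let $\mathcal Wg$ solve $Df+(\nu-\frac12v\cdot E)f=g$ with zero initial datum and diffuse reflection. Both $wf$ and $f/\sqrt\mu$ are damped at a rate at least $3\nu/4$.

The incoming value is $\sqrt\mu\,z$, where $z=z_0+\mathcal Pz$. Here $z_0$ is the contribution of a single flight. The operator $\mathcal P$ averages the damped value $z(t-t_b,x_b)$ against the probability measure $c_\mu\mu\,(n\cdot v)_+dv$. A fixed fraction of flights last at least a fixed time. So $\mathcal P$ has norm at most $1-c$ for $\sup e^{\lambda t}|z|$.

Thus $\|\mathcal Wg\|_\lambda\lesssim\|g/\nu\|_\lambda$, and an initial datum is treated in the same way. The remaining terms of (7.1) are bounded operators on $w^{-1}L^\infty$, so there is a unique solution. It satisfies $f=f^0+\mathcal WKf$, where
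$$\|f^0\|_\lambda\lesssim\|wf_0\|_\infty+\|g/\nu\|_\lambda+\|f\|_\lambda^{1/2}\Big(\sup_te^{\lambda t}\|f\|_2\Big)^{1/2}.\tag{8.1}$$
Here we used $\|\nabla\phi_f\|_\infty\lesssim\|\int\sqrt\mu f\,dv\|_{L^4}$.

It suffices to find an absolute integer $n$ such that
$$\|(\mathcal WK)^{n+2}f\|_\lambda\le\tfrac14\|f\|_\lambda+C\sup_te^{\lambda t}\|f\|_2.\tag{8.2}$$
Indeed, iterating $f=f^0+\mathcal WKf$ and using (8.1) and Proposition 6 then completes the proof.

*Step 2: truncation.* By the kernel bounds of [13], $K$ is a norm limit on $w^{-1}L^\infty$ of operators with bounded kernels supported in $|v|,|u|\le R'$. Fix $R'$ so large that the resulting error in (8.2) is below $\frac18\|f\|_\lambda$. Define
$$\mathcal T\varrho=\int_{|v|\le R'}\mathcal W\big(\varrho\,\mathbf 1_{|v|\le R'}\big)\,dv.$$
It remains to show, for any prescribed $\eta>0$ and sufficiently small $\delta_0$, that
$$\sup_te^{\lambda t}\|\mathcal T^{n+1}\varrho\|_\infty\le\eta\sup_te^{\lambda t}\|\varrho\|_\infty+C\sup_te^{\lambda t}\|\varrho\|_2.\tag{8.3}$$
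We extend $\varrho$ and $E$ by zero outside $[0,T]$.

Keep only the first $k$ terms of $\sum_i\mathcal P^i$. In every velocity integral insert a smooth cutoff $\sigma(x,v)$ to the set
$$\delta\le|v|\le\delta^{-1},\qquad|\xi(x)|+|v\cdot\nabla\xi(x)|\ge\delta.$$
The discarded velocities have small Gaussian measure, uniformly in $x$. So for large $k$ and small $\delta$ these changes are arbitrarily small in operator norm. On nonnegative functions, what remains is dominated by a constant times
$$\mathcal T_\delta=\langle\mathcal I\rangle+\sum_{i<k}\langle\mathcal J\rangle\,\langle\mathcal J\rangle_\partial^{\,i}\,\langle\mathcal I\rangle_\partial.$$
Here $\mathcal I\varrho=\int_{t-t_b}^t\varrho(s,X(s))\,ds$ and $\mathcal Jz=z(t-t_b,x_b)$. The bracket $\langle\cdot\rangle$ denotes integration against $\sigma\,dv$, and $\langle\cdot\rangle_\partial$ the same integration over outgoing velocities at the wall.

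*Step 3: properties of $\mathcal T_\delta$.* Take $\delta_0$ small in terms of $\delta$, $k$ and $n$. Along backward flights from $\operatorname{supp}\sigma$ we then have $\frac{d^2}{ds^2}\xi(X)\gtrsim\delta^2$. So these flights have bounded duration and end with uniformly transversal velocity. The operator $\mathcal T_\delta$ has the following properties on $\mathbb R\times\Omega$.

(a) It is bounded on $L^\infty$ and has finite range in time.

(b) It maps $L^2$ to the Besov space $B^{1/12}_{2,\infty}(\mathbb R^4)$, after extension by zero. Indeed, by measure preservation and transversality, $\langle\mathcal I\rangle_\partial$ and $\langle\mathcal J\rangle_\partial$ are bounded in $L^2$. For the same reasons, $\sigma\mathcal I\varrho$ and $\sigma\mathcal Jz$ satisfy the hypotheses of Lemma 3, up to constants. The layer condition holds because a flight spends a time $O(r)$ in $\operatorname{supp}\sigma\cap\{\xi>-r\}$.

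(c) $\mathcal T_\delta^n$ maps bounded Lipschitz functions to $C^{1/2}$. Indeed, by (2.1) the flow is Hölder continuous on bounded time intervals, with an exponent that tends to $1$ as $\delta_0\to0$. By transversality the same holds for $(t_b,x_b)$.

By (a), (b), Sobolev embedding and interpolation, $\mathcal T_\delta$ maps $L^q$ to $L^{r_0q}$ for all $q\ge2$, with an absolute $r_0>1$. Fix $n$ so that $p=2r_0^n>96$.

*Step 4: from $L^2$ to $L^\infty$.* By (a), we may assume that $\varrho$ is supported in a time interval of fixed length. Let $u_N$ be the dyadic blocks of $\mathcal T_\delta\varrho$ in $\mathbb R^4$. By (a)–(c),
$$\|\mathcal T_\delta^nu_N\|_{L^p}\le CN^{-1/12}\|\varrho\|_\infty,\qquad\|\mathcal T_\delta^nu_N\|_{C^{1/2}}\le CN\|\varrho\|_\infty.$$
In dimension four, $\|u\|_\infty\lesssim\|u\|_{L^p}^{1-s}\|u\|_{C^{1/2}}^s$ with $s=8/(p+8)<1/13$. Hence
$$\|\mathcal T_\delta^nu_N\|_\infty\le CN^{-c}\|\varrho\|_\infty$$
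for some $c>0$. Bernstein's inequality also gives $\|\mathcal T_\delta^nu_N\|_\infty\le CN^2\|\varrho\|_{L^2}$. Use the first bound for $N>N_0$ and the second for $N\le N_0$, with $N_0$ large. This proves (8.3). ∎

*Proof of Theorem 2(ii).* Take $T=\infty$ and $r=C_2\|wf_0\|_\infty$. Let $\mathfrak K$ be the set of $g$ such that $\|g\|_\lambda\le r$, $\sqrt\mu g$ has mass zero, and
$$(\partial_t+v\cdot\nabla_x)g=g_0+\nabla_v\cdot g_1,\qquad|g_0|+|g_1|\le\langle v\rangle/w.$$
For $g\in\mathfrak K$, solve (7.1) with $E=-\nabla\phi_g$, source $\Gamma(g,g)$ and datum $f_0$. Proposition 7 gives
$$\|f\|_\lambda\le C(\|wf_0\|_\infty+r^2)\le r$$
if $C_2$ is large and $\varepsilon_0$ is small. The equation then shows that $f\in\mathfrak K$. The map $g\mapsto f$ is weak-$*$ continuous by the argument of Section 6. A fixed point is a global bounded solution with the stated decay.

It remains to check positivity. Write $F=F_+-F_-$ with $F_\pm\ge0$. We have $\nu(F)\ge\frac78\nu$ and
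$$Q^+(F,F)\ge-2Q^+(F_+,F_-),\qquad F_+\le\mu+\sqrt\mu|f|.$$
Let $Y=\sup_te^{-\lambda't}\|wF_-/\sqrt\mu\|_\infty$. Duhamel's formula, as in Step 1 above, gives $Y\le C(1/\lambda'+r)Y$. For large $\lambda'$ and small $r$ this forces $Y=0$.

Uniqueness follows from Theorem 1. ∎

## References

[1] D. Albritton, S. Armstrong, J.-C. Mourrat, M. Novack, Variational methods for the kinetic Fokker–Planck equation, *Anal. PDE* 17 (2024).

[2] F. Berthelin, S. Junca, Averaging lemmas with a force term in the transport equation, *J. Math. Pures Appl.* 93 (2010).

[3] F. Bouchut, L. Desvillettes, A proof of the smoothing properties of the positive part of Boltzmann's kernel, *Rev. Mat. Iberoamericana* 14 (1998).

[4] F. Boyer, Trace theorems and spatial continuity properties for the solutions of the transport equation, *Differential Integral Equations* 18 (2005).

[5] Y. Cao, Regularity of Boltzmann equation with external fields in convex domains of diffuse reflection, *SIAM J. Math. Anal.* 51 (2019).

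[6] Y. Cao, C. Kim, D. Lee, Global strong solutions of the Vlasov–Poisson–Boltzmann system in bounded domains, *Arch. Ration. Mech. Anal.* 233 (2019).

[7] H. Chen, J. Jin, Stationary Vlasov–Poisson–Boltzmann system in a convex domain, arXiv:2606.04960.

[8] H. Chen, C. Kim, Q. Li, Local well-posedness of Vlasov–Poisson–Boltzmann equation with generalized diffuse boundary condition, *J. Stat. Phys.* 179 (2020).

[9] R. DiPerna, P.-L. Lions, Global weak solutions of Vlasov–Maxwell systems, *Comm. Pure Appl. Math.* 42 (1989).

[10] R. Esposito, Y. Guo, C. Kim, R. Marra, Non-isothermal boundary in the Boltzmann theory and Fourier law, *Comm. Math. Phys.* 323 (2013).

[11] R. Glassey, *The Cauchy Problem in Kinetic Theory*, SIAM, 1996.

[12] Y. Guo, The Vlasov–Poisson–Boltzmann system near Maxwellians, *Comm. Pure Appl. Math.* 55 (2002).

[13] Y. Guo, Decay and continuity of the Boltzmann equation in bounded domains, *Arch. Ration. Mech. Anal.* 197 (2010).

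[14] M. Iacobelli, A new perspective on Wasserstein distances for kinetic problems, *Arch. Ration. Mech. Anal.* 244 (2022).

[15] P.-E. Jabin, H.-Y. Lin, E. Tadmor, Commutator method for averaging lemmas, *Anal. PDE* 15 (2022).

[16] F. Li, Y. Wang, Global strong solutions to the Vlasov–Poisson–Boltzmann system with soft potential in a bounded domain, *J. Differential Equations* 305 (2021).

[17] P.-L. Lions, Compactness in Boltzmann's equation via Fourier integral operators and applications, I–II, *J. Math. Kyoto Univ.* 34 (1994).

[18] G. Loeper, Uniqueness of the solution to the Vlasov–Poisson system with bounded density, *J. Math. Pures Appl.* 86 (2006).

[19] S. Mischler, On the trace problem for solutions of the Vlasov equation, *Comm. Partial Differential Equations* 25 (2000).

[20] S. Mischler, On the initial boundary value problem for the Vlasov–Poisson–Boltzmann system, *Comm. Math. Phys.* 210 (2000).

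[21] J. Nečas, Sur les normes équivalentes dans $W_p^{(k)}(\Omega)$ et sur la coercivité des formes formellement positives, in *Équations aux dérivées partielles*, Presses Univ. Montréal, 1966.

[22] OpenAI, Nonuniqueness for the periodic hard-sphere Boltzmann equation, preprint, 2026.

[23] V. Yudovich, Non-stationary flows of an ideal incompressible fluid, *Zh. Vychisl. Mat. Mat. Fiz.* 3 (1963).
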